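\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

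\title{Hyperbolicity for families with thick singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a family of log general type pairs with maximal variation has a hyperbolic base even if it has arbitrary semi log canonical degenerations, provided that it is locally trivial along them up to a fixed finite order. The base is then of log general type and Kobayashi hyperbolic modulo a proper subvariety. The order depends only on the dimension of the fibers and the denominators of the boundary. One consequence is an inequality of Szpiro type in every dimension, with a constant independent of the volume.
\end{abstract}
\maketitle

\section{Introduction}

Hyperbolicity theorems for moduli spaces concern the locus over which a family is smooth, or at least equisingular. Singular fibers cannot simply be allowed, since moduli spaces of stable varieties contain many rational curves. We show that a singular fiber has to be removed only if the family smooths it quickly, in the following sense.

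\begin{definition}
Let $f\colon (X,\Delta)\to V$ be a locally stable family over a smooth base, with $r\Delta$ integral. Let $y\in V$ and $T=\Spec \cO_{V,y}/\mathfrak m_y^{\mu}$. The fiber $X_y$ has \emph{thickness at least $\mu$} if, analytically locally on $X_y$, there is a $T$-isomorphism $X_T\simeq X_y\times T$ which is the identity on $X_y$ and which, on the smooth locus, carries the Cartier divisor $r\Delta_T$ to $r\Delta_y\times T$.
\end{definition}

Every fiber has thickness at least $1$, and a log smooth family has infinite thickness everywhere. A degeneration with local equations $F(x)+t^\mu G(x,t)=0$ and no boundary has thickness at least $\mu$. For a stable curve one gets the least thickness of a node in the usual sense. The condition is local on the fiber, so it does not force the Kodaira--Spencer map to vanish at $y$.

\begin{setting}\label{set}
$V$ is a smooth quasi-projective variety of positive dimension, and $f\colon (X,\Delta)\to V$ is a projective locally stable family of relative dimension $n\ge 1$, with $r\Delta$ integral. Over a dense open set, $f$ is log smooth with connected fibers of log general type. Finally, $f$ has maximal variation.
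\end{setting}

\begin{thmx}\label{thm:main}
There is an integer $m=m(n,r)$ with the following property. If all fibers of a family as in Setting \ref{set} have thickness at least $m$, then
\begin{enumerate}
\item $V$ is of log general type;
\item $V$ is Kobayashi hyperbolic modulo a proper Zariski closed subset. In particular, this subset contains every entire curve in $V$.
\end{enumerate}
\end{thmx}

The integer $m$ does not depend on $V$, on the volume of the fibers, or on the number, type or Cartier index of the singularities. By \cite[Theorem 1.3]{HMX}, there is a multiple $m_0\ge2$ of $r$, depending only on $n$ and $r$, such that $|m_0(K_{X_y}+\Delta_y)|$ defines a generically finite map for general $y$. For any $m_0$ with this property we may take
\begin{equation}\label{eq:m}
m=8nr\bigl((n+1)m_0+2\bigr).
\end{equation}
Thus $m=272$ works for all surfaces of general type, by \cite{Bom}. For canonically polarized manifolds $m=O(n^4)$, by \cite{AS}.

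The first assertion is a case of a result that needs no lower bound on thickness. Write $x^+=\max(x,0)$.

\begin{thmx}\label{thm:weights}
In Setting \ref{set}, let $Y$ be a smooth projective compactification of $V$ whose boundary $D_\infty$ is a divisor. Let $D_i\subset Y$ be the closures of the divisorial components of the discriminant of $f$, and suppose that the fibers over a dense Zariski open subset of $D_i$ have thickness at least $\mu_i$. Then
\[
K_Y+D_\infty+\sum_i\Bigl(1-\frac{\mu_i}{m}\Bigr)^+D_i
\]
is big.
\end{thmx}

The proof shows that the iterated Kodaira--Spencer map of Viehweg and Zuo has no pole at a thick fiber. We split the nearby fibers in two according to the size of a Jacobian ideal. Where the Jacobian is not too small, the family can be compared with a product. Where it is very small, a pluricanonical form made of Wronskians is small enough to absorb the pole. The vanishing order of this form is bounded below in terms of $n$ and $r$, and this is the source of the uniformity.

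\subsection*{Previous results and conjectures}
For log smooth families, Theorem \ref{thm:main} (1) and the degeneracy of entire curves are due to Wei and Wu \cite{WW}. Their work extends that of Viehweg--Zuo \cite{VZ02,VZ03}, Campana--P\u aun \cite{CP}, Popa--Schnell \cite{PS}, Popa--Taji--Wu \cite{PTW} and Deng \cite{Deng} on smooth families. Park \cite{Park} treats Whitney equisingular families with Gorenstein rational singularities. Casalaina-Martin and Zhjeqi \cite{CMZ1,CMZ2} have recently carried the results of \cite{PS,WW} over to Deligne--Mumford stacks. In these theorems every component of the discriminant is removed from the base, that is, counted with coefficient one.

The thickness of nodes enters the study of families of curves through Szpiro's inequality \cite{Szp}. For locally symmetric varieties, a boundary along which there is enough ramification does not spoil hyperbolicity, by Mumford \cite{Mum}, Nadel \cite{Nad} and Brunebarbe \cite{Bru}. In our theorems the thickness need not come from a ramified cover of the base, and no Torelli theorem is available.

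Several ingredients are borrowed. The cyclic cover construction is from \cite{VZ02}, and the use of Wronskians goes back to Arakelov \cite{Ara}. The comparison with a product is a form of the approximation lemma of Tougeron and Elkik \cite{Elk}. Combining all iterated Kodaira--Spencer classes in one Schwarz lemma is an idea of To and Yeung \cite{TY}, which we use in Deng's Hodge theoretic form \cite{Deng}.

The constant \eqref{eq:m} is surely far from optimal, and we prove nothing about curves contained in the discriminant. We also do not settle two deeper questions about smooth families: the weak positivity of the logarithmic cotangent bundle of the base \cite{VZ02}, and the topological hyperbolicity proposed in \cite{LSZ}.

\subsection*{Structure}
Section \ref{sect:appl} contains applications and an example. Section \ref{sect:local} studies a family near a thick fiber, and Section \ref{sect:forms} constructs the pluricanonical form. The two are combined in Section \ref{sect:hodge} into an estimate for Hodge norms, from which both theorems are deduced in Section \ref{sect:proof}.

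\subsection*{Notations and Conventions}
The ground field is $\C$. We write $\D$ for a disc with coordinate $t$, and $\D^*=\D\smallsetminus\{0\}$. A family is \emph{log smooth} if $\Supp\Delta$ has simple normal crossings (snc), its coefficients lie in $(0,1]$, and $X$ and all strata are smooth over the base. The \emph{discriminant} is the locus in the base where this fails. \emph{Maximal variation} means that the relative log canonical model exists over a dense open set and has a generically finite moduli map \cite{KP}.

For locally stable families we follow \cite[Chapters 2 and 4]{Kol}. Such a family is flat, $K_{X/V}+\Delta$ is $\Q$-Cartier, and the fibers are semi log canonical (slc). In particular the fibers are reduced and $S_2$, and at a codimension one point they are either smooth, or nodal and disjoint from $\Delta$. The family is \emph{stable} if moreover $K_{X/V}+\Delta$ is relatively ample. Our bases are smooth and our general fibers are normal. Local stability is then equivalent to $(X,\Delta+f^*D)$ being log canonical for every locally given snc divisor $D$ in the base. It is preserved by base change, including to a disc, and by finite covers of $X$ that are \'etale in codimension one.

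We use the following consequence. Let the base be $\D$ and let $r\mid j$. A section $\sigma$ of $j(K_{X/\D}+\Delta)$ over $\D^*$, meromorphic along $X_0$, is holomorphic on $X$ if and only if $(dt/t)^j\otimes\sigma$ has at most logarithmic poles along every divisor lying over $t=0$. This condition is the same for any two bimeromorphic locally stable families.

\section{Some applications}\label{sect:appl}

\subsection{Families over curves}
When the base is a curve, Theorem \ref{thm:weights} says that a certain degree is positive. Rearranging gives the following.

\begin{coro}
In Setting \ref{set}, let $V$ be a projective curve of genus $g$. If the discriminant consists of $s$ points, with thicknesses $\mu_1,\dots,\mu_s$, then
\[
\sum_{i=1}^s\min(\mu_i,m)<m\,(2g-2+s).
\]
In particular, at least three fibers have thickness less than $m$ if $g=0$, and at least one does if $g=1$.
\end{coro}

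\begin{example}
Take the universal stable pointed curve of genus one over the modular curve $X(\ell)$, $\ell\ge3$. Its singular points have equation $xy=t^\ell$, so all fibers have thickness at least $\ell$. The curve $X(5)$ is rational and $X(6)$ is elliptic. Hence Theorem \ref{thm:main} fails for $m\le 6$, already when $n=r=1$.
\end{example}

\subsection{Ramified covers}
The next statement is an analogue of Mumford's theorem on level structures. One level serves all moduli spaces with given $n$ and $r$.

\begin{coro}
In Setting \ref{set}, suppose that $V$ is projective. Let $\tau\colon V'\to V$ be a finite cover by a smooth variety, with ramification index at least $m$ along every divisor over the discriminant. Then $V'$ is of general type.
\end{coro}

\begin{proof}
By the Hurwitz formula, $K_{V'}-\tau^*\bigl(K_V+(1-\frac1m)\sum D_i\bigr)$ is effective. Apply Theorem \ref{thm:weights} with all $\mu_i=1$.
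\end{proof}

\section{The family near a thick fiber}\label{sect:local}

In this section, $(X,\Delta)\to\D$ is the pullback of a family as in Setting \ref{set} by a holomorphic map $\gamma\colon\D\to V$ which sends $\D^*$ outside the discriminant. We fix an integer $\mu\ge1$ such that $X_0$ has thickness at least $\mu$. This holds whenever it holds for the fiber over $\gamma(0)$ in the original family.

\subsection*{Charts}
The divisor $L=r(K_{X/\D}+\Delta)$ is integral and $\Q$-Cartier. Let $G\subset X_0$ be the set of points where $X_0$ is smooth, or nodal and disjoint from $\Delta$. Its complement has codimension at least two in $X_0$, and $L$ is Cartier along $G$ and over $\D^*$.

Near a point of $X_0$, let $U'\to U\subset X$ be the index one cover of $L$, formed on the original family and pulled back. It is cyclic, and \'etale over $G$ and over $\D^*$. The pair $(U',\Delta')$ is locally stable over $\D$, and $L$ becomes trivial on $U'$. Up to isomorphism over $X$, the germ of $U'$ at any of its points depends only on the image of that point in $X$.

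\begin{lemma}\label{lm:chart}
After shrinking $U$, there are
\begin{enumerate}[label=(\alph*)]
\item an equivariant isomorphism $\cO_{U'}/t^\mu\simeq\cO_{U'_0}[t]/t^\mu$ which respects $r\Delta'$ on the smooth locus;
\item functions $x_1,\dots,x_q$ which together with $t$ embed $U'$, and a generator $\Sigma$ of $L$ on $U'$.
\end{enumerate}
The $x_i$ and $\Sigma$ can be taken to be eigenvectors of the Galois group and to be \emph{constant}, meaning that modulo $t^\mu$ they are pulled back from $U'_0$.
\end{lemma}

\begin{proof}
Let $G'$ be the preimage of $G$. The trivialization of $U$ modulo $t^\mu$ lifts uniquely along $G'$, because the cover is \'etale there. Both sheaves in (a) are iterated extensions of the $S_2$ sheaf $\cO_{U'_0}$, so each is the direct image of its restriction to $G'$. This gives (a). For the $x_i$, lift eigenfunctions that embed $U'_0$. Along $G'$ and modulo $t^\mu$, an eigengenerator of $L$ differs from the constant extension of its restriction to $U'_0$ by an invariant unit. This unit extends over $U'_0$, again by the $S_2$ property. Divide by an invariant lift of it.
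\end{proof}

For a set $I$ of $n$ indices put $dx_I=\bigwedge_{i\in I}dx_i$, and define
\[
H_I=\frac{(dx_I)^{\otimes r}}{\Sigma},\qquad \|H\|=\max_I|H_I|,
\]
where $dx_I$ is read as a relative form. The function $H_I$ is holomorphic in codimension one, hence on all of $U'$. It vanishes along $\Delta'$, and it is constant in the above sense, as one checks at general points of $U'_0$. The function $\|H\|$ descends to $U$. Other choices change it only by a factor that is locally bounded above and below.

If $H_I\not\equiv0$, let $\partial_I$ be the meromorphic vector field with $\partial_It=1$ and $\partial_Ix_i=0$ for $i\in I$. It is Galois invariant, so it descends to $U$. A \emph{chart} $\alpha$ consists of the data of Lemma \ref{lm:chart} and one such $I$. We then write $H_\alpha$ and $\partial_\alpha$, and we let
\[
\nabla_\alpha\colon\cO_{U'}/t^\mu\to\cO_{U'}/t^{\mu-1}
\]
be the derivative with respect to $t$ in the trivialization (a).

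\begin{lemma}\label{lm:field}
Let $g$ be a local holomorphic function on $U'$, and let $g'$ be a holomorphic function representing $\nabla_\alpha g$. Then $\partial_\alpha g-g'\in t^{\mu-1}H_\alpha^{-1}\cO_{U'}$.
\end{lemma}

\begin{proof}
By the chain rule it suffices to treat $g=x_k$ and $g'=0$. We have
\[
dx_k\wedge dx_I=\partial_\alpha(x_k)\,dt\wedge dx_I.
\]
At a general point of $U'_0$ choose constant fiber coordinates. Modulo $t^\mu$ all the $x_i$ are functions of these $n$ coordinates, so the left side is divisible by $t^{\mu-1}$. Thus the relative form $\eta=t^{1-\mu}\partial_\alpha(x_k)\,dx_I$ is holomorphic in codimension one on $U'$. So is the function
\[
t^{1-\mu}\partial_\alpha(x_k)H_\alpha=\frac{\eta\otimes(dx_I)^{\otimes (r-1)}}{\Sigma},
\]
and $U'$ is normal.
\end{proof}

\subsection*{Comparison with a product}
Let $\tilde X\to X$ be a resolution which is an isomorphism over $\D^*$, and let $E$ be a component of $\tilde X_0$. Let $\nu$ be the order of vanishing along $E$, scaled so that $\nu(t)=1$. For a meromorphic $p$-form $\eta$, let $\nu(\eta)$ be the least order of a coefficient of $\eta$ in a frame of $\Omega^p_{\tilde X}(\log E)$. It does not change when we adjoin a root of the equation of $E$, so it makes sense for forms involving $\Sigma^{1/r}$. Put
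\[
\Xi_0=\frac{dt}{t}\wedge\Sigma^{1/r}.
\]
Since $(X,\Delta+X_0)$ is log canonical, $\nu(\Xi_0)\ge0$.

\begin{prop}\label{prop:local}
Let $\alpha_0,\dots,\alpha_j$ be charts whose domains contain the image of a nonempty open subset of $E$. If $\nu(H_{\alpha_a})\le\mu/8$ for all $a$, then
\[
\nu\bigl(\iota_{t\partial_{\alpha_j}}\cdots\iota_{t\partial_{\alpha_0}}\Xi_0\bigr)\ge j\min(1,\mu/2).
\]
\end{prop}

\begin{proof}
Work at a general point of $E$, with coordinates $z_0,\dots,z_n$ in which $E=\{z_0=0\}$. After adjoining a root of $z_0$, this germ maps to the index one cover. We identify the germs of the covers belonging to the various charts, and call their local ring $\cO$. Write $\partial$, $H$, $x_i$ and $I$ for the data of $\alpha_0$. The word ``constant'' refers to $\alpha_0$.

\emph{Step 1: a retraction to the central fiber.} By Lemma \ref{lm:field}, $\partial\cO\subset\cO+t^{\mu-1}H^{-1}\cO$. Moreover $\partial g\in t^{\mu-1}H^{-1}\cO$ if $g$ is constant, in particular if $g=H$. Induction on $k$ gives
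\[
\partial^kg\in\sum_{i=0}^{k}t^{(\mu i-k)^+}H^{-2i}\cO\qquad(g\in\cO),
\]
and the term $i=0$ can be omitted if $g$ is constant and $k\ge1$. After multiplication by $t^k$, the $i$-th term has order at least
\[
\max(k,\mu i)-\tfrac14\mu i\ \ge\ \tfrac34\max(k,\mu i).
\]
At our general point, $t$ and $H$ are powers of $z_0$ up to units. Hence the Taylor series
\[
\psi(g)=\sum_{k\ge0}\frac{(-t)^k}{k!}\,\partial^kg
\]
converges in $\C[[z_0,\dots,z_n]]$. By the Leibniz rule $\psi$ is a ring homomorphism. It is local and $\psi(t)=0$, so it is a formal map to $U'_0$. We have $\psi(x_i)=x_i$ for $i\in I$, and
\begin{equation}\label{eq:close}
\nu(\psi(g)-g)\ge\tfrac34\mu\qquad\text{for constant }g.
\end{equation}
In particular $\nu(\psi(H))=\nu(H)$. Since $\psi^*dx_I=dx_I\ne0$, the map $\psi$ dominates a component of the germ $U'_0$.

\emph{Step 2: logarithmic forms on the central fiber.} Let $w_1,\dots,w_j$ be vector fields on $U'_0$ tangent to $\Supp\Delta'_0$. Take a functorial log resolution of $(U'_0,\Delta'_0)$ \cite{Wlo}, with boundary the preimage of the singular locus and of $\Delta'_0$. The local flows of the $w_a$ lift to it, so the $w_a$ lift to logarithmic vector fields. As the fiber is slc, $\Sigma|_{U'_0}$ lifts to a logarithmic pluricanonical form. Therefore the $r$-th tensor power of $\iota_{w_j}\cdots\iota_{w_1}\Sigma^{1/r}$ is logarithmic on the resolution. By properness, $\psi$ lifts to the resolution over the valuation ring $\C[[z]]_{(z_0)}$, and logarithmic forms pull back to logarithmic forms. Using $\Sigma^{1/r}=H^{-1/r}dx_I$ and $\nu(\psi(H))=\nu(H)$, we obtain
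\begin{equation}\label{eq:log}
\nu\bigl(H^{-1/r}\,\psi^*(\iota_{w_j}\cdots\iota_{w_1}dx_I)\bigr)\ge0 .
\end{equation}

\emph{Step 3: the expansion.} For $a\ge1$, the difference $\nabla_{\alpha_a}-\nabla_{\alpha_0}$ is a $\C[t]$-linear derivation. In the trivialization of $\alpha_0$ it is a sum $\sum_{p=0}^{\mu-2}t^pw_{ap}$, where the $w_{ap}$ are vector fields on $U'_0$. They are tangent to $\Supp\Delta'_0$, because both derivations preserve the ideal of $r\Delta'$ on the smooth locus. Lemma \ref{lm:field} and \eqref{eq:close} now give, for $i\in I$,
\begin{equation}\label{eq:expand}
t\partial_{\alpha_a}(x_i)=\sum_{p}t^{p+1}\psi(w_{ap}x_i)+e_{ai},\qquad\nu(e_{ai})\ge\tfrac34\mu .
\end{equation}
We have $\iota_{t\partial}\Xi_0=H^{-1/r}dx_I$. Contract this with the other $j$ fields, and expand by \eqref{eq:expand}. The terms without a factor $e_{ai}$ add up to a combination of the forms in \eqref{eq:log}, with coefficients divisible by $t^j$. A term with exactly $b\ge1$ such factors has order at least
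\[
(j-b)+\tfrac34b\mu-\tfrac18\mu\ \ge\ (j-b)+\tfrac12b\mu .
\]
In both cases the order is at least $j\min(1,\mu/2)$.
\end{proof}

\section{Pluricanonical forms vanishing along the singularities}\label{sect:forms}

We return to Setting \ref{set}. Put
\[
a=(n+1)m_0+1,\qquad\delta=\frac1{r(a+1)},
\]
so that $m=8n/\delta$.

\begin{prop}\label{prop:section}
Let $Y$ be a smooth projective compactification of $V$. There are a dense Zariski open set $Y^\circ\subset V$ disjoint from the discriminant, an ample line bundle $A$ on $Y$, a multiple $N$ of $r$, and a section $s$ of $\cO(N(K_{X/V}+\Delta))\otimes f^*A^{-1}$ over $Y^\circ$, nonzero on every fiber, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For a smooth metric on $A$, the function $y\mapsto\int_{X_y}|s|^{2/N}$ is bounded on $Y^\circ$.
\item For every holomorphic $\gamma\colon\D\to V$ with $\gamma(\D^*)\subset Y^\circ$, the pullback of $s$ satisfies
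\begin{equation}\label{eq:vanish}
|s|^{1/N}\le C\,\|H\|^{\delta}\,|\Sigma|^{1/r}
\end{equation}
near each point of the central fiber, for some constant $C$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a stable model.} By properness of the moduli of stable pairs \cite{KP,Kol}, there are a generically finite morphism $\tau\colon Y'\to Y$ from a smooth projective variety and a stable family $f'\colon(X',\Delta')\to Y'$ which, over a dense open set, is the relative log canonical model of the pullback of $f$. Put $K'=K_{X'/Y'}+\Delta'$. Since the variation is maximal and the general fiber is log canonical, $K'$ is big \cite[\S2]{PX}.

Let $\cE=f'_*\cO(m_0K')$. Locally, $\cO(m_0K')$ is a direct summand of the structure sheaf of an index one cover. That cover is locally stable, so $\cO(m_0K')$ is flat over $Y'$ with $S_2$ fibers. As $m_0\ge2$, these fibers have no higher cohomology, by Kodaira vanishing for slc pairs \cite[Theorem 1.7]{Fuj14}. Hence $\cE$ is locally free. It is weakly positive by \cite[Theorem 1.1]{Fuj17}, applied to a log resolution, and so is $\bigwedge^{n+1}\cE$.

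By \cite[Theorem 2.1]{AK}, $f'$ has a toroidal birational model $f''\colon(X'',B'')\to(Y'',D'')$, with both pairs snc, such that $B''$ contains the preimage of $\Delta'$ and of the non-smooth locus of $f'$. The pullback of $(X',\Delta')$ to $Y''$ stays log canonical when we add the preimage of $D''$. Therefore sections of multiples of $K'$ pull back to relative logarithmic pluricanonical forms for $f''$.

\emph{Step 2: Wronskians.} For local sections $\sigma_0,\dots,\sigma_n$ of $\cE$, let
\[
W(\sigma_0,\dots,\sigma_n)=\sigma_0^{n+1}\,d\Bigl(\frac{\sigma_1}{\sigma_0}\Bigr)\wedge\dots\wedge d\Bigl(\frac{\sigma_n}{\sigma_0}\Bigr),
\]
with relative differentials. If $\sigma_i=g_i\sigma$ for a local generator $\sigma$, then
\begin{equation}\label{eq:wronski}
W=\sigma^{n+1}\sum_{i}(-1)^ig_i\,dg_0\wedge\dots\wedge\widehat{dg_i}\wedge\dots\wedge dg_n .
\end{equation}
So $W$ is alternating, $\cO_{Y'}$-linear and regular. For $r\mid b$ it induces a map
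\[
\textstyle\Sym^b\bigwedge^{n+1}\cE\to f'_*\cO(abK'),
\]
which is nonzero by the choice of $m_0$.

Choose ample line bundles $A_0$ on $Y$ and $A'$ on $Y'$ with $\tau^*A_0\subset A'$. Since $K'$ is big, for some sufficiently divisible $N_2$ there is a nonzero section $s_2$ of $\cO(N_2K')\otimes f'^*A'^{-1}$ that vanishes on a Cartier divisor containing the image of $B''$. By weak positivity there is $c>0$ such that, for $b=cN_2$, the bundle $\Sym^b\bigwedge^{n+1}\cE\otimes A'^{c}$ is generically generated by global sections. One of these has nonzero image $s_1$ in $\cO(abK')\otimes f'^*A'^c$. We regard
\[
s'=s_1s_2^c
\]
as a section of $\cO(N'K')\otimes f'^*\tau^*A_0^{-c}$, where $N'=(a+1)b$.

For $Y^\circ$ small enough and $y\in Y^\circ$, put
\[
s|_{X_y}=\prod_{\tau(y')=y}s'|_{X'_{y'}} .
\]
This defines $s$, with $N=N'\deg\tau$ and $A=A_0^{c\deg\tau}$. By H\"older's inequality for (a), and directly for (b), it is enough to prove the two estimates for each factor.

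\emph{Step 3: proof of (a).} In a toric chart of $f''$, a general fiber is an open part of a bounded number of cosets of a fixed subtorus. Let $z$ be the product of the coordinates defining $B''$. As a relative logarithmic form, $s'$ vanishes along every component of $B''$. So $|s'|^{2/N'}$ is at most $C|z|^{\eta}$ times Haar measure, for some $\eta>0$. The part of a coset that lies in the chart and satisfies $|z|\ge e^{-j}$ has Haar measure $O(j^n)$, uniformly in the coset. Summing over $j\ge1$ gives the bound.

\emph{Step 4: proof of (b).} After a base change $t=u^e$, the map $\gamma$ lifts to $Y'$ along each branch of $\tau$. Near the center of such a lift, $s_1$ is a homogeneous polynomial of degree $b$, with holomorphic coefficients, in the Wronskians of a frame of $\cE$. The members of this frame, and $s_2$, are holomorphic on the stable family over the $u$-disc. Hence they are holomorphic on the pullback of $X$, which is locally stable and bimeromorphic to it.

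On the base change of a chart $U'$, the members of the frame thus have the form $g_i(x,u)\Sigma^{m_0/r}$ with $g_i$ holomorphic. By \eqref{eq:wronski}, their Wronskians are bounded by $C\|H\|^{1/r}|\Sigma|^{a/r}$. Consequently $|s'|\le C\|H\|^{b/r}|\Sigma|^{N'/r}$, and $b/(rN')=\delta$.
\end{proof}

\section{Hodge theoretical estimates}\label{sect:hodge}

\subsection*{Seminorms on the base}
Keep the notation of Proposition \ref{prop:section}. Shrink $Y^\circ$ and trivialize $A$ over it. Taking an $N$-th root of $s$, resolving, and shrinking again, we find a smooth projective family $Z\to Y^\circ$, generically finite over $X$, and a relative $n$-form $\Omega$ on $Z$ with $\Omega^N=s$. By (a), $\Omega$ is square integrable on the fibers, hence holomorphic.

Let $\theta$ be the Higgs field of the polarized variation of Hodge structure on the primitive part of $H^n(Z_y)$. The class of $\Omega$ is primitive. Iterating $\theta$ gives algebraic bundle maps
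\[
\rho_k\colon\Sym^kT_{Y^\circ}\to\mathcal H^{n-k,k},\qquad v_1\cdots v_k\mapsto\theta_{v_1}\cdots\theta_{v_k}\Omega .
\]
We scale the Hodge norm on primitive classes of pure type so that
\[
\|\beta\|^2=\Bigl|\int_{Z_y}\beta\wedge\bar\beta\Bigr|\Big/\deg(Z/X).
\]
Give $A$ a smooth metric of positive curvature, and let $e^{-N\varphi}$ be the squared length of the trivializing section. Then $\omega=i\partial\bar\partial\varphi$ extends to a K\"ahler form on $Y$. Put
\[
h_k(v)=e^{\varphi}\,\|\rho_k(v)\|^2 .
\]
Any two choices of $Z$ are generically dominated by a third, and $\theta$ is $\cO$-linear and commutes with pullback. So $h_k$ depends neither on $Z$ nor on the trivialization of $A$, and it may be computed after restricting the family to a curve. By Proposition \ref{prop:section} (a), there is a constant $M$ with
\begin{equation}\label{eq:h0}
h_0\le M .
\end{equation}

\subsection*{Growth at a singular fiber}

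\begin{theorem}\label{thm:growth}
Let $\gamma\colon\D\to V$ be holomorphic with $\gamma(\D^*)\subset Y^\circ$. Suppose that the fiber over $\gamma(0)$ has thickness at least $\mu$, and put $\epsilon=\min(1,\mu/m)$. Then for $0\le k\le n$ and $t$ near $0$,
\[
h_k\bigl(\gamma'(t)^k\bigr)\le C\,|t|^{-2k(1-\epsilon)}\,\bigl|\log|t|\bigr|^{C}.
\]
\end{theorem}

\begin{proof}
Pull the family back to $\D$, trivialize $\gamma^*A$ on all of $\D$, and use the notation of Section \ref{sect:local}. We shrink $\D$ when necessary. Note that
\begin{equation}\label{eq:eps}
\epsilon\le\min(1,\mu/2),\qquad n\epsilon\le\delta\mu/8 .
\end{equation}

\emph{Step 1: two kinds of open sets.} Let $l$ be a common multiple of the local indices of $L$. The integral closure of the ideal generated by $t^{\mu l}$ and the $H_I^{8l}$ does not depend on the chart. So these closures glue to a coherent ideal on $X$, with zero set in $X_0$. Choose a log resolution $\tilde X\to X$ of this ideal and of $(X,\Delta+X_0)$ which is an isomorphism over $\D^*$. Let $B$ be the strict transform of $\Supp\Delta$.

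Near any point of $\tilde X_0$, one of the generators of the ideal divides the others. We can therefore cover $\tilde X$ by finitely many open sets $W_\beta$ of the following two kinds. Each comes with a vector field $v_\beta$ such that $v_\beta(t)=t$.
\begin{enumerate}[label=(\Roman*)]
\item $|t|^\mu\le C|H_\alpha|^8$ on $W_\beta$, for some chart $\alpha$. We take $v_\beta=t\partial_\alpha$. Over $\D^*$ this field is holomorphic, by Lemma \ref{lm:field}. Also $W_\beta$ does not meet $B$, since $H_\alpha$ vanishes there.
\item $\|H\|^8\le C|t|^\mu$ on $W_\beta$. We take for $v_\beta$ a holomorphic field tangent to all components of $\tilde X_0+B$.
\end{enumerate}

\emph{Step 2: a \v Cech cochain.} Write
\[
\Xi=\frac{dt}t\wedge s^{1/N}=g\,\Xi_0,\qquad
\zeta^k_{\beta_0\dots\beta_k}=\iota_{v_{\beta_k}}\cdots\iota_{v_{\beta_0}}\Xi .
\]
By \eqref{eq:vanish}, $|g|\le C\|H\|^\delta$. We claim that
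\begin{equation}\label{eq:claim}
\nu(\zeta^k_{\beta_0\dots\beta_k})\ge k\epsilon
\end{equation}
along every component of $\tilde X_0$ that meets $W_{\beta_0}\cap\dots\cap W_{\beta_k}$.

If all these sets are of kind (I), the claim follows from Proposition \ref{prop:local}, from $\nu(g)\ge0$, and from \eqref{eq:eps}. If one of them is of kind (II), then $\nu(g)\ge\delta\mu/8\ge k\epsilon$. Contract $\Xi_0$ first with the fields of kind (I), if there are any. By Proposition \ref{prop:local} the result has $\nu\ge0$. The remaining fields are logarithmic, so contracting with them preserves this. The claim follows.

Along $B$ only logarithmic fields occur. The coefficient of $\Xi$ in a logarithmic frame vanishes to positive order there, because $|s|^{2/N}$ is integrable on the fibers. The same then holds for the coefficients of $\zeta^k$. Away from $\tilde X_0+B$ these coefficients have no poles.

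\emph{Step 3: passage to the cover.} Make a base change $t=u^e$, with $e$ sufficiently divisible. By semistable reduction \cite{KKMS} we may compute $h_k$ with a projective semistable family $Z$ over the $u$-disc which maps to $\tilde X$ and on which $\Omega=s^{1/N}$ is single valued. Logarithmic frames pull back to logarithmic forms, and the vanishing along $B$ removes the horizontal poles. So by \eqref{eq:claim}, $u^{-ek\epsilon}\zeta^k$ is a \v Cech $k$-cochain of $\Omega_Z^{n-k}(\log Z_0)$.

Since $\iota_{v_\beta}(dt/t)=1$ and $(dt/t)\wedge\Xi=0$, we have
\[
\frac{dt}{t}\wedge\zeta^0=\Xi,\qquad
\frac{dt}{t}\wedge\zeta^{k+1}=\pm\check\delta\zeta^{k},
\]
where $\check\delta$ is the \v Cech differential. Hence $\zeta^k$ is a cocycle of relative forms, and $\zeta^0$ represents $\Omega$. Over the punctured disc, the class of $\zeta^{k+1}$ is, up to sign, the image of that of $\zeta^k$ under the connecting map of
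\[
0\to\frac{dt}{t}\wedge\Omega^{n-k-1}_{Z/\D}\to\Omega_Z^{n-k}\to\Omega_{Z/\D}^{n-k}\to0 .
\]
This connecting map is $\theta_{t\partial_t}$ \cite[\S1]{Katz}. It follows that $t^{k(1-\epsilon)}\theta_{\partial_t}^k\Omega$ extends across $u=0$ as a section of the $k$-th direct image of $\Omega_{Z/\D}^{n-k}(\log Z_0)$. By \cite{Ste}, this sheaf is a graded piece of the canonical extension. By \cite{Sch}, the Hodge norm of its sections grows at most like a power of $|\log|u||$.
\end{proof}

\subsection*{Curvature}
Let $\gamma$ be a holomorphic disc in $Y^\circ$ with coordinate $z$, and put $b_k=h_k(\gamma'^k)$, so that $b_{n+1}=0$. By Griffiths' curvature formula \cite{GS,Sch}, a holomorphic section $\beta$ of a Hodge bundle satisfies
\[
\partial_z\partial_{\bar z}\log\|\beta\|^2\ge\frac{\|\theta^*\beta\|^2-\|\theta\beta\|^2}{\|\beta\|^2}.
\]
If $\beta=\theta\beta'$, then $\|\theta^*\beta\|\,\|\beta'\|\ge\|\beta\|^2$. So wherever $b_k\neq0$,
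\begin{equation}\label{eq:curv}
\partial_z\partial_{\bar z}\log b_k\ \ge\ |\gamma'|_\omega^2+\frac{b_k}{b_{k-1}}-\frac{b_{k+1}}{b_k},
\end{equation}
with the middle term omitted for $k=0$. The proof of the next lemma is Deng's \cite{Deng}.

\begin{lemma}\label{lm:definite}
The seminorm $h_1$ is positive definite on a dense Zariski open set.
\end{lemma}

\begin{proof}
Let $\sigma$ be a nonzero section of a power of $A$ that vanishes on $Y\smallsetminus Y^\circ$. By \eqref{eq:h0}, for $\eta>0$ the function $\log h_0+\eta\log|\sigma|^2$ attains its maximum in $Y^\circ$. If $\eta$ is small, then \eqref{eq:curv} with $k=0$ gives $h_1(v)\ge\frac12h_0|v|^2_\omega$ at that point. So the algebraic map $\rho_1$ is injective there, hence generically.
\end{proof}

\section{Proof of the main Theorems}\label{sect:proof}

We need two results of Campana and P\u aun \cite[Theorems 1.3 and 7.11]{CP}. Let $(Y,\Theta)$ be a projective snc pair with rational coefficients in $[0,1]$, and let $\pi\colon\hat Y\to Y$ be a Kawamata cover adapted to $\Theta$. The orbifold tangent bundle $\cT$ is a vector bundle on $\hat Y$. Over a general point of a divisor $\{t=0\}$ with coefficient $\vartheta$, it is generated by $t^{\vartheta}\partial_t$ and the other coordinate fields. The determinant of $\cT^*$ is $\pi^*(K_Y+\Theta)$.
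\begin{enumerate}[label=(CP\arabic*)]
\item If $K_Y+\Theta$ is pseudoeffective, then every quotient of a tensor power of $\cT^*$ has nonnegative degree on the pullback of every movable curve class of $Y$.
\item If $\Theta$ is reduced and some tensor power of $\Omega_Y^1(\log\Theta)$ contains a big line bundle, then $K_Y+\Theta$ is big.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
We may assume that $\Theta_1=D_\infty+\sum D_i$ is snc. Indeed, we can pass to a log resolution and add the exceptional divisors to $D_\infty$, since the pushforward of a big divisor is big. Let $\Theta_0=D_\infty+\sum(1-\mu_i/m)^+D_i$, and put $\Theta_\lambda=(1-\lambda)\Theta_0+\lambda\Theta_1$.

Let $k$ be the largest integer with $\rho_k\ne0$. By Lemma \ref{lm:definite}, $k\ge1$. Shrink $Y^\circ$ so that its complement is a divisor and the image $\cG$ of $\rho_k$ is a subbundle, say of rank $q$. As $\theta$ kills $\cG$, the Hodge metric on $\det\cG$ has seminegative curvature.

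Take coordinates $(t,y_2,\dots,y_d)$ at a general point of a component $P=\{t=0\}$ of $Y\smallsetminus Y^\circ$. Let $\vartheta$ be the coefficient of $P$ in $\Theta_0$. Period maps decrease distances \cite{GS}, so the operators $\theta_{t\partial_t}$ and $\theta_{\partial_{y_i}}$ are bounded near this point. We claim that on each disc $y=\text{const}$,
\begin{equation}\label{eq:monomial}
h_k\bigl((t^\vartheta\partial_t)^j\,\partial_{y_{i_1}}\cdots\partial_{y_{i_{k-j}}}\bigr)\le C\,\bigl|\log|t|\bigr|^C .
\end{equation}
If $P\subset D_\infty$, this follows from \eqref{eq:h0}. Otherwise the left side is at most a constant times $h_j((t^\vartheta\partial_t)^j)$, and Theorem \ref{thm:growth} applies. We use it with $\mu=\mu_i$ if $P=D_i$, and with $\mu=m$ if $P$ is not in the discriminant.

Fix a rational $\lambda\in[0,1]$, and let $\pi$ and $\cT$ belong to $\Theta_\lambda$. For $\lambda=1$ take $\pi=\mathrm{id}$. Let $\cL$ be the saturation of $\pi^*\det\cG^*$ in $\bigwedge^q\Sym^k\cT^*$. It is a line bundle, and outside a set of codimension two $\cL^{-1}$ is a quotient of $\bigwedge^q\Sym^k\cT$. The seminorm $h_k$ induces a metric on $\cL^{-1}$ over $Y^\circ$. For a local generator $w$ of $\cL^{-1}$ we have
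\[
i\partial\bar\partial\log|w|^2\ge q\,\pi^*\omega .
\]
By \eqref{eq:monomial}, $\log|w|^2\le C\log|\log|t||$ on each transversal punctured disc. So it obeys the maximum principle on each of them, and it is therefore bounded above near the general points of every boundary divisor. It extends as a plurisubharmonic function across these points, and then across codimension two. The curvature inequality persists. Hence
\begin{equation}\label{eq:psef}
\cL-\tfrac qN\,\pi^*A\quad\text{is pseudoeffective,}\qquad \cL\subset(\cT^*)^{\otimes qk}.
\end{equation}

For $\lambda=1$, (CP2) shows that $K_Y+\Theta_1$ is big. For any rational $\lambda$ such that $K_Y+\Theta_\lambda$ is pseudoeffective, apply (CP1) to $(\cT^*)^{\otimes qk}/\cL$. Together with \eqref{eq:psef}, it shows that
\[
Nk\,d^{\,qk-1}(K_Y+\Theta_\lambda)-A
\]
is nonnegative on all movable classes, and so is pseudoeffective \cite{BDPP}. Neither $A$ nor the factor in front depends on $\lambda$.

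Let $\lambda_0$ be the least $\lambda\in[0,1]$ for which $K_Y+\Theta_\lambda$ is pseudoeffective. Then $\lambda_0<1$. Letting rational $\lambda$ decrease to $\lambda_0$, we find that $K_Y+\Theta_{\lambda_0}$ is big. Bigness is an open condition, so $\lambda_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Apply Theorem \ref{thm:weights} to an snc compactification of $V$, with all $\mu_i=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Let $\gamma$ be a holomorphic map from a neighborhood of the closed unit disc to $V$, with $\gamma(0)\in Y^\circ$. Let $S$ be the finite set of points of the closed disc that map outside $Y^\circ$. All fibers have thickness at least $m$. So by Theorem \ref{thm:growth}, each $b_k=h_k(\gamma'^k)$ grows at most like a power of a logarithm at the points of $S$.

Put $\sigma=2(1-|z|^2)^{-2}$, so that $\partial_z\partial_{\bar z}\log\sigma=\sigma$. Define $a_{n+1}=0$ and $a_k=a_{k+1}+k+1$ for $1\le k\le n$. For $\eta>0$ and $0\le k\le n$ let
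\[
u_k=\log\frac{b_k}{a_1\cdots a_k\,\sigma^k}+\eta\sum_{p\in S}\log\frac{|z-p|}{2}.
\]
Then $u_0\le\log M$. For $k\ge1$, the function $u_k$ tends to $-\infty$ at $S$ and at the unit circle.

Suppose that some $u_k$ exceeds $\log M$ somewhere. Then the maximum of $u_k(z)$ over all $k$ and $z$ is attained with $k\ge1$, at an interior point $z\notin S$. Comparing $u_k$ with its neighbors at this point gives
\[
\frac{b_k}{b_{k-1}}\ge a_k\sigma,\qquad\frac{b_{k+1}}{b_k}\le a_{k+1}\sigma .
\]
By \eqref{eq:curv},
\[
0\ \ge\ \partial_z\partial_{\bar z}u_k\ \ge\ (a_k-a_{k+1}-k)\,\sigma=\sigma,
\]
which is absurd. Hence $u_1\le\log M$. Letting $\eta\to0$ gives $h_1(\gamma'(0))\le2a_1M$.

Thus, over $Y^\circ$, the Kobayashi--Royden pseudometric of $V$ is at least a fixed multiple of $h_1^{1/2}$. The latter is continuous, and by Lemma \ref{lm:definite} it is positive definite outside a proper Zariski closed subset $V_0\subset V$. The Kobayashi pseudodistance is the integrated form of this pseudometric \cite{Roy}. So it separates any two distinct points that do not both lie in $V_0$. Since it vanishes identically along an entire curve, every nonconstant entire curve lies in $V_0$.
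\end{proof}

\end{document}
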